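\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\gF}{\langle\mathscr{F}\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\AP}{\textup{(AP)}}
\newcommand{\sAP}{\mbox{\textup{($*$-AP)}}}
\newcommand{\BP}{\textup{(BP)}}

\begin{document}

\title[Absolute homogeneity and trees of words]{Elementary approach to
skeletons of absolutely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

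\begin{abstract}
Niemiec proved that absolutely homogeneous structures are determined by their
finite substructures, and characterised the classes of finite structures that
arise in this way. We give a short proof of this correspondence in all three of
its forms: for graphs with edge-coloring, for directed ones and for cardinal
categories. No partition theorem is used. The graph belonging to a given class
is obtained as a maximal tree of words whose letters are colors. These words can
be read off from the class, which yields a formula for the size of the graph and
answers two questions of Niemiec.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A structure is absolutely homogeneous when every isomorphism between two of its
substructures, however large, is the restriction of an automorphism. The
classical examples are Euclidean spaces, spheres and hyperbolic spaces, and
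Lebedeva and Petrunin \cite{lp1,lp2} have recently determined all length spaces
with this property. A general theory, parallel to Fra\"{\i}ss\'e's theory of
countable ultrahomogeneous structures, is due to Niemiec \cite{nie}. Its main
theorem says that an absolutely homogeneous structure is determined by its
\emph{skeleton}, the class of its finite substructures, and that skeletons are
exactly the \emph{skeletoids with the absolute amalgamation property}. It is
stated for graphs with edge-coloring \cite[3.9, 3.11, 3.19]{nie}, for directed
ones \cite[7.5, 7.6]{nie} and for categories \cite[9.11, 9.13]{nie}. Our purpose
is to prove all these statements more simply. We know of no earlier proof besides
the original one, and we assume no result of \cite{nie}.

The hard part is to produce a graph from a skeletoid. In \cite{nie} one first
bounds the sizes of all admissible graphs by means of the Erd\H{o}s--Rado
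theorem. Then one shows that any two admissible graphs can be amalgamated, which
is the longest step. Finally one takes a maximal admissible graph inside a
sufficiently large set and amalgamates the others with it. We need neither the
partition theorem nor the general amalgamation. Our vertices are words that
record the colors joining them to their own initial segments. An additional
vertex would spell out a new word, so a maximal tree of words cannot be enlarged
at all (Lemma~\ref{lem:tree}). An attempt to attach a new vertex to it, edge by
edge, must therefore get stuck at an old vertex, and this vertex is the one
needed to extend a partial morphism (Theorem~\ref{thm:skeleton}). In the opposite
direction, the two boundedness principles, which receive separate proofs in
\cite[3.8, 7.3]{nie}, follow at once from the embedding theorem. For categories,
the Erd\H{o}s--Rado theorem is replaced by the pigeonhole principle.

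Several ingredients are borrowed. Our trees come from the ramification method
that underlies the Erd\H{o}s--Rado theorem \cite{er}; the change is that the tree
serves as the graph under construction instead of as a tool for finding
monochromatic sets. The use of a maximal graph, the painting of one edge at a
time and the proof that skeletons have amalgamation are taken from \cite{nie}.
Maximal objects play a similar role for bounded theories in positive logic (see
\cite[Section~2]{seg}). The proofs of Theorems~\ref{thm:embed} and
\ref{thm:embed-cat} condense the induction of \cite{nie}, which in model theory
goes back to Keisler and Morley \cite{km}. The second of them also uses the idea
of Iwamura's reduction of directed sets to chains (see \cite[Chapter~1]{ar}).

Section~\ref{sec:gec} contains the whole proof for graphs, directed or not.
Section~\ref{sec:size} derives from it a formula for the number of vertices.
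Section~\ref{sec:cat}, which is independent of the previous two, treats
categories. In Section~\ref{sec:fin} we return to two problems posed in
\cite{nie}.

\subsection{Notation and terminology}
We work in ZFC. An ordinal is the set of all smaller ordinals, and cardinals are
initial ordinals. A \emph{word} over a set $P$ of \emph{letters} is a function
$w$ from an ordinal $\ell(w)$ into $P$. Its \emph{initial segments} are the words
$w\rs\alpha$ with $\alpha\le\ell(w)$. Its \emph{subwords} are obtained by
deleting an arbitrary set of positions and renumbering the rest in increasing
order.

\section{Graphs with edge-coloring}\label{sec:gec}

We first recall the notions introduced in \cite{nie}.

\begin{dfn}
A \emph{directed graph with edge-coloring}, below simply a \emph{graph}, is a set
$G$ with a function $\kappa$ on $G\times G$ such that
\begin{equation}\label{eq:gec}
\kappa(x,y)=\kappa(z,z)\iff x=y\qquad(x,y,z\in G).
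\end{equation}
The value of $\kappa$ on the diagonal is the \emph{pseudocolor}. Its other values
are the \emph{colors}, and they form the \emph{palette}. The graph is
\emph{undirected} if $\kappa$ is symmetric. In every graph we write
\[\tau(x,y)=(\kappa(x,y),\kappa(y,x)).\]
A \emph{subgraph} is a subset with the restricted coloring. A \emph{morphism} is
a map preserving $\kappa$; it is one-to-one by \eqref{eq:gec}. A \emph{partial
morphism} is a morphism defined on a subgraph. A graph $H$ is \emph{absolutely
homogeneous} (\emph{AB-HO}) if all partial morphisms from $H$ into $H$ extend to
automorphisms.

The class of all finite non-empty graphs that admit a morphism into $G$ is
denoted by $\Fin(G)$. A \emph{skeleton} is a class $\Fin(H)$ where $H$ is AB-HO.
\end{dfn}

\begin{thm}\label{thm:embed}
A graph $G$ admits a morphism into an AB-HO graph $H$ iff
$\Fin(G)\subset\Fin(H)$.
\end{thm}
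\begin{proof}
Necessity is clear. Let $G$ be a counterexample to sufficiency of the least size
$\m$. Then $\m$ is infinite, and we may take $\m$ itself as the set of vertices.
By Zorn's lemma, among morphisms into $H$ defined on ordinals $\alpha\le\m$ there
is a maximal one, $f\colon\alpha\to H$. Here $\alpha<\m$, so $\alpha+1$ has size
less than $\m$ and there is a morphism $g\colon\alpha+1\to H$. Extend the partial
morphism $g(\xi)\mapsto f(\xi)$ $(\xi<\alpha)$ to an automorphism $\theta$ of
$H$. Then $\theta\circ g$ properly extends $f$, a contradiction.
\end{proof}

\begin{cor}\label{cor:iso}
AB-HO graphs with the same skeleton are isomorphic.
\end{cor}
\begin{proof}
Theorem~\ref{thm:embed} gives morphisms $f\colon H\to H'$ and $g\colon H'\to H$.
Since $H'$ is AB-HO, $f\circ g$ is an automorphism. Hence $f$ is onto.
\end{proof}

\begin{dfn}
A \emph{finitary structure} is a class $\F$ of finite non-empty graphs closed
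under isomorphic copies and non-empty subgraphs. It is \emph{proper} if its
members share one pseudocolor and their colors form a set. We write $\gF$ for the
class of all graphs $G$ with $\Fin(G)\subset\F$. This class contains the empty
graph and is closed under isomorphic copies, subgraphs and unions of chains.

Let $p=(c,d)$ be a pair of colors. Call a graph \emph{$p$-uniform} if it can be
totally ordered so that $\tau(x,y)=p$ whenever $x<y$. We say that $\F$ satisfies
the \emph{boundedness principle} \BP\ if, for each $p$, the sizes of its
$p$-uniform members have a finite bound. For $c=d$ this is the condition (MBP) of
\cite{nie}, and for $c\ne d$ it is (OBP).
\end{dfn}

\begin{dfn}
An \emph{incomplete graph} $(V,a,b,\kappa)$ is defined like a graph, except that
$\kappa$ has no value at $(a,b)$ and $(b,a)$, where $a\ne b$. Supplying these two
values so as to get a graph produces a \emph{completion}. The incomplete graph is
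\emph{affiliated} with a class $\K$ if $V\setminus\{a\}$ and $V\setminus\{b\}$
belong to $\K$. It is \emph{symmetric} if $\tau(a,x)=\tau(b,x)$ for all
$x\in V\setminus\{a,b\}$.\footnote{In \cite[7.1]{nie} the undefined value
$\kappa(b,a)$ is a misprint for $\kappa(c,b)$.}

A class $\K$ has the \emph{amalgamation property} \AP\ if each non-symmetric
incomplete graph affiliated with $\K$ has a completion in $\K$. A
\emph{skeletoid} is a proper finitary structure $\F$ with \BP\ and \AP. It has
the \emph{absolute amalgamation property} \sAP\ if $\gF$ has \AP.
\end{dfn}

If $\F$ consists of undirected graphs, then so does $\gF$, and (OBP) holds
trivially. Thus the undirected theory is a special case of the directed one.

The next notion is the basis of our construction.

\begin{dfn}
Given a proper finitary structure $\F$, let $P$ be the set of all ordered pairs
of its colors. A \emph{tree} is a graph $T$ whose vertices are words over $P$ and
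in which
\begin{equation}\label{eq:tree}
w\rs\alpha\in T\quad\text{and}\quad\tau(w\rs\alpha,w)=w(\alpha)
\qquad(w\in T,\ \alpha<\ell(w)).
\end{equation}
\end{dfn}

Nothing is required of the colors between two words neither of which is an
initial segment of the other.

\begin{lem}\label{lem:tree}
Let $\F$ be a proper finitary structure with \BP. Then $\gF$ contains a tree $H$
that is not a proper subgraph of any member of $\gF$.
\end{lem}
\begin{proof}
Let $w$ be a vertex of a tree from $\gF$. By \eqref{eq:tree},
$\tau(w\rs\alpha,w\rs\beta)=w(\alpha)$ for $\alpha<\beta\le\ell(w)$. So, for each
letter $p$, the subgraph $\{w\rs\alpha\colon w(\alpha)=p\}$ is $p$-uniform, and
hence finite by \BP. In other words,
\begin{equation}\label{eq:finite}
\text{each letter occurs in $w$ finitely many times.}
\end{equation}
In particular $\card(\ell(w))\le\aleph_0\cdot\card(P)$, and therefore the trees
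from $\gF$ form a set. Zorn's lemma gives one, $H$, that is maximal among them
with respect to the subgraph relation.

Suppose $H$ extends to a graph $H\cup\{z\}\in\gF$ with $z\notin H$. Spell out a
word by the recursion
\[w(\alpha)=\tau(w\rs\alpha,z),\qquad\text{continued as long as }
w\rs\alpha\in H.\]
The words $w\rs\alpha$ are distinct and $H$ is a set, so the recursion stops at a
word $w\notin H$. Renaming $z$ as $w$ turns $H\cup\{z\}$ into a tree, contrary to
the maximality of $H$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:skeleton}
Skeletons are precisely the skeletoids with \sAP.
\end{thm}
\begin{proof}
Let $\F=\Fin(H)$ with $H$ AB-HO. This is a proper finitary structure, and by
Theorem~\ref{thm:embed} every member of $\gF$ admits a morphism into $H$. If $\F$
had arbitrarily large $p$-uniform members, then every totally ordered set,
colored $p$-uniformly, would belong to $\gF$. This is impossible for sets larger
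than $H$, so \BP\ holds.

Next, let $(V,a,b,\kappa)$ be non-symmetric and affiliated with $\gF$. Choose
morphisms $f\colon V\setminus\{b\}\to H$ and $g\colon V\setminus\{a\}\to H$.
After composing $g$ with an automorphism, they agree on $V\setminus\{a,b\}$.
Non-symmetry gives $f(a)\ne g(b)$, so $\tau(a,b)=\tau(f(a),g(b))$ defines a
completion. As $f\cup g$ is a morphism of this completion into $H$, the latter
lies in $\gF$, and in $\F$ if $V$ is finite. This proves \sAP\ and \AP.

Conversely, let $\F$ be a skeletoid with \sAP, and take $H$ from
Lemma~\ref{lem:tree}. We claim that
\begin{itemize}
\item[(E)] \emph{every partial morphism from a graph $G\in\gF$ into $H$ extends
to all of $G$.}
\end{itemize}
By Zorn's lemma it suffices to extend it to one more vertex $z$. After renaming
vertices, the given map is the inclusion of a subgraph $A$ of $H$, while
$z\notin H$ and $A\cup\{z\}\in\gF$. Enlarge $A\cup\{z\}$, again by Zorn's lemma,
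to a graph maximal among those of the form $B\cup\{z\}\in\gF$ with $B$ a subgraph
of $H$. By the choice of $H$, there is $b\in H\setminus B$. The graph
$B\cup\{z\}$ and the subgraph $B\cup\{b\}$ of $H$ together form an incomplete
graph affiliated with $\gF$. By the maximality of $B\cup\{z\}$, it has no
completion in $\gF$. So it is symmetric, by \sAP, and sending $z$ to $b$ gives
the required extension.

Applied to the empty map, (E) gives $\F\subset\Fin(H)$, and the reverse inclusion
holds as $H\in\gF$. Applied to $G=H$, it extends any partial morphism of $H$ to a
morphism $H\to H$. This morphism is onto, since otherwise a copy of $H$ would
contain $H$ as a proper subgraph. Thus $H$ is AB-HO and $\F$ is its skeleton.
\end{proof}

\section{The size of an AB-HO graph}\label{sec:size}

Although the tree $H$ was found with Zorn's lemma, its set of vertices involves
no choices. Fix a non-empty skeleton $\F$. For a word $w$ over $P$, let $C_w$ be
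the graph on $\ell(w)+1$ with the pseudocolor of $\F$ and with
\[\tau(\alpha,\beta)=w(\alpha)\qquad(\alpha<\beta\le\ell(w)).\]
Up to isomorphism, its finite non-empty subgraphs are the graphs $C_u$ where $u$
is a finite subword of $w$. Hence $C_w\in\gF$ iff $w$ belongs to
\[W(\F)=\{w\colon C_u\in\F\text{ for every finite subword $u$ of $w$}\}.\]

\begin{thm}\label{thm:size}
An AB-HO graph with skeleton $\F$ has exactly $\card(W(\F))$ vertices.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:iso}, it is enough to show that the tree $H$ from the proof
of Theorem~\ref{thm:skeleton} has $W(\F)$ as its set of vertices. If $w\in H$,
then $\alpha\mapsto w\rs\alpha$ is a morphism $C_w\to H$, so $w\in W(\F)$.

Now let $w\in W(\F)$. By induction on the length, we may assume that
$w\rs\alpha\in H$ for all $\alpha<\ell(w)$. Then $\alpha\mapsto w\rs\alpha$
$(\alpha<\ell(w))$ is a partial morphism from $C_w$ into $H$, and (E) yields
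$v\in H$ with $\tau(w\rs\alpha,v)=w(\alpha)$ for all $\alpha<\ell(w)$. Let
$u=w\rs\beta$ be the longest common initial segment of $v$ and $w$. If
$\beta<\ell(w)$, then $\tau(u,v)=w(\beta)$ is a pair of colors, so $v\ne u$ and
$v(\beta)=\tau(u,v)=w(\beta)$, against the choice of $u$. Thus $w$ is an initial
segment of $v$, and $w\in H$.
\end{proof}

\begin{exm}
For undirected graphs we may shorten the letter $(c,c)$ to $c$. Paint the sides
of a pentagon $a$ and its diagonals $b$. This AB-HO graph contains both
two-colored triangles and no monochromatic one. So its words are those without a
repeated letter: the empty word, $a$, $b$, $ab$ and $ba$.
\end{exm}

\begin{cor}\label{cor:gap}
If the palette of an AB-HO graph $H$ has infinite size $\m$, then $\card(H)=\m$
or $\card(H)\ge2^{\aleph_0}$.
\end{cor}
\begin{proof}
Clearly $\card(H)\ge\m$. If all words in $W(\Fin(H))$ are finite, there are at
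most $\m$ of them. Otherwise, by \eqref{eq:finite}, one of them contains
infinitely many different letters. It then has at least $2^{\aleph_0}$ subwords,
all of which lie in $W(\Fin(H))$.
\end{proof}

\section{Absolute homogeneity in categories}\label{sec:cat}

We write $A\prec B$ if there is an arrow from $A$ to $B$. Direct systems are
indexed by non-empty directed sets. In a \emph{cardinal category}
\cite[9.2]{nie} each object has a \emph{size}, which is a cardinal invariant
under isomorphism; we call objects of finite size \emph{finite}. Let $\Fin(X)$ be
the class of all finite $A\prec X$, and call a class \emph{proper} if its
isomorphism types can be represented by a set. We fix a cardinal category and use
only the following of its axioms.
\begin{itemize}
\item[(Arr)] Every arrow is a monomorphism, and the arrows between two objects
form a set.
\item[(Sys)] Every direct system has a direct limit.
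\item[(Lim)] An object of infinite size $\m$ is the direct limit of a system of
finite objects with at most $\m$ indices.
\item[(Emb)] A finite object with an arrow into a direct limit has an arrow into
some term of the system.
\item[(Dir)] Any two arrows from finite objects into $X$ factor through a single
arrow from a finite object into $X$.
\item[(Fin)] Each class $\Fin(X)$ is proper.
\item[(Upp)] For each $X$, the sizes of the objects $Y\prec X$ are bounded.
\end{itemize}

\begin{dfn}
An object $X$ is \emph{AB-HO} if any two arrows $u,v\colon A\to X$ satisfy
$v=\theta u$ for some automorphism $\theta$ of $X$. The class $\Fin(X)$ is then a
\emph{skeleton}. A \emph{finitary structure} is a class $\F$ of finite objects
with $\Fin(A)\subset\F$ for all $A\in\F$, and $\gF$ consists of all $Y$ with
$\Fin(Y)\subset\F$.

A class has \AP\ if any two of its members have arrows into a common member, and
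for all arrows $u\colon A\to B$, $v\colon A\to C$ between its members there are
arrows $f\colon B\to D$, $g\colon C\to D$ into a member $D$ with $fu=gv$. A
\emph{skeletoid} is a proper finitary structure $\F$ with \AP\ such that the
sizes of the members of $\gF$ are bounded. It has \sAP\ if $\gF$ has \AP.
\end{dfn}

\begin{thm}\label{thm:embed-cat}
If $X$ is AB-HO, then $Y\prec X$ iff $\Fin(Y)\subset\Fin(X)$. AB-HO objects with
the same skeleton are isomorphic.
\end{thm}
\begin{proof}
Every endomorphism of an AB-HO object is an automorphism (compare it with the
identity), so the second statement follows from the first. In the first, only
sufficiency for $Y$ of infinite size needs proof. By (Lim), $Y$ is the direct
limit of a system $(Z_j)_{j\in I}$ of finite objects, and $Z_j\prec X$ for all
$j$.

By induction on $\card(s)$, assign to each finite $s\subset I$ an index $i(s)$
that is an upper bound of $s$ and of all $i(t)$ with $t\subsetneq s$. For
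$S\subset I$ put
\[S^*=\{j\in I\colon j\le i(s)\text{ for some finite }s\subset S\}.\]
The sets $S^*$ are directed, $I^*=I$, and $S\mapsto S^*$ preserves inclusions and
unions of non-empty chains. Call a compatible family of arrows $Z_j\to X$
$(j\in S^*)$ an \emph{$S$-cone}. Such families correspond to arrows from the
direct limit over $S^*$ into $X$, so any two $S$-cones differ by an automorphism
of $X$. For finite $S$ an $S$-cone exists, because $S^*$ has a greatest element.

Suppose some $S$ has no $S$-cone, and choose it of the least cardinality $\m$,
necessarily infinite. Enumerate $S$ in type $\m$, and let $S_\alpha$ consist of
its first $\alpha$ elements. By Zorn's lemma there is a pair $(\alpha,u)$,
maximal under extension, in which $\alpha\le\m$ and $u$ is an $S_\alpha$-cone.
Then $\alpha<\m$, so an $S_{\alpha+1}$-cone exists. Composed with a suitable
automorphism, it extends $u$, a contradiction. Hence there is an $I$-cone, that
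is, $Y\prec X$.
\end{proof}

By (Lim), no class $\Fin(X)$ is empty. So the empty class has to be left out of
the next statement, as is tacitly done in \cite[9.13]{nie}.

\begin{thm}\label{thm:skeleton-cat}
In a cardinal category, skeletons are precisely the non-empty skeletoids with
\sAP.
\end{thm}
\begin{proof}
Let $\F=\Fin(X)$ with $X$ AB-HO. This finitary structure is proper by (Fin). By
Theorem~\ref{thm:embed-cat}, $\gF$ consists of all $Y\prec X$, so (Upp) bounds
the sizes of its members. Any $B,C\in\gF$ have arrows $f\colon B\to X$ and
$g\colon C\to X$. Given $u\colon A\to B$ and $v\colon A\to C$, we achieve $fu=gv$
by composing $g$ with an automorphism. Thus $\gF$ has \AP. If $B$ and $C$ are
finite, (Dir) gives $f=hf'$ and $g=hg'$ for some $h\colon D\to X$ with $D\in\F$,
and $fu=gv$ implies $f'u=g'v$ by (Arr). Thus $\F$ has \AP.

Conversely, let $\F$ be a non-empty skeletoid with \sAP. By (Emb), $\gF$ is
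closed under direct limits. By (Lim), each of its members lies in $\F$ or is the
direct limit of a system in $\F$ with a bounded number of indices. As $\F$ is
proper, (Arr) shows that such systems form a set up to isomorphism. So there is a
set $\R\subset\gF$ representing all isomorphism types in $\gF$.

We claim that, for some $X\in\R$, every arrow from $X$ into a member of $\gF$ is
invertible. Suppose not, and let $\lambda$ be an infinite cardinal greater than
the total number of arrows between members of $\R$. Build recursively a direct
system $p_{\alpha,\beta}\colon X_\alpha\to X_\beta$ $(\alpha\le\beta\le\lambda)$
in $\R$, choosing each $p_{\alpha,\alpha+1}$ non-invertible and taking direct
limits at limit steps. By the pigeonhole principle there are
$\alpha<\beta<\lambda$ with $X_\alpha=X_\beta$ and
$p_{\alpha,\lambda}=p_{\beta,\lambda}$. Cancelling the monomorphism
$p_{\beta,\lambda}$, we get
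\[\mathrm{id}=p_{\alpha,\beta}=p_{\alpha+1,\beta}\,p_{\alpha,\alpha+1}.\]
A monomorphism with a right inverse is invertible. So $p_{\alpha+1,\beta}$ is
invertible, and hence so is $p_{\alpha,\alpha+1}$. This contradiction proves the
claim.

Now let $u,v\colon A\to X$ be any arrows. Then $A\in\gF$, and \sAP\ gives
$f,g\colon X\to D$ with $D\in\gF$ and $fu=gv$. Both $f$ and $g$ are invertible,
so $v=(g^{-1}f)u$ and $X$ is AB-HO. Finally, for $A\in\F$ there is $D\in\gF$ with
$A\prec D$ and $X\prec D$. Then $D$ is isomorphic to $X$, whence $A\prec X$.
Together with $X\in\gF$, this gives $\F=\Fin(X)$.
\end{proof}

\section{Concluding remarks}\label{sec:fin}

The description of vertices by words settles two of the problems listed in
\cite[Section~10]{nie}.
\begin{itemize}
\item Problem (Prb3) asks for a formula expressing the size of an infinite AB-HO
graph through its skeleton. Theorem~\ref{thm:size} provides one.
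\item Problem (Prb2) asks whether ZFC proves that, for all infinite cardinals
with $\alpha<\beta<2^\alpha$, some AB-HO graph has $\alpha$ colors and $\beta$
vertices. By Corollary~\ref{cor:gap}, there is no such graph for
$\alpha=\aleph_0$ and $\beta=\aleph_1$ when the continuum hypothesis fails. So
the answer is negative, provided ZFC is consistent.
\end{itemize}

\end{document}
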